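\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,paralist,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\title{Spatial ergodicity for SPDEs via mixing of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_t u=\frac12\Delta u+\sigma(u)\eta$ on $(0\,,\infty)\times\R^d$ with $u(0)\equiv1$, where $\sigma$ is Lipschitz and the Gaussian noise $\eta$ is white in time with a possibly-signed spatial correlation $h*\tilde h$. Chen, Khoshnevisan, and Pu proved that, under an integrability condition on $h$, this problem is well posed and $u$ is spatially stationary and ergodic. We give a short proof of their theorem that needs no localization, no Malliavin calculus, and no variance estimate. It rests on two facts: the solution is a function of the noise that commutes with translations, and the noise is mixing. The proof shows also that $u$ is mixing, and that one of the two terms in the condition on $h$ can be deleted.
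\end{abstract}

\section{Introduction}

Our goal is a short and self-contained proof of the theorem of Chen, Khoshnevisan, and Pu \cite{CKP} on the spatial ergodicity of parabolic stochastic PDEs. Ergodicity identifies the moments of the solution with spatial averages of a single realization, and is for that reason part of the usual account of intermittency; see Bertini and Cancrini \cite{BC} and Khoshnevisan \cite[Chapter 7]{Kh}.

The equation in question is
\begin{equation}\label{SHE}
	\partial_t u=\tfrac12\Delta u+\sigma(u)\eta\quad\text{on $(0\,,\infty)\times\R^d$},
	\qquad u(0)\equiv1,
\end{equation}
for a non-random Lipschitz function $\sigma:\R\to\R$. The noise $\eta$ is a centered Gaussian process, indexed by the space $\mathscr{D}$ of bounded Borel functions of compact support on $\R_+\times\R^d$. Its spatial correlation is $f=h*\tilde h$, where $h:\R^d\to\R$ may change sign and $\tilde h(x):=h(-x)$. That is,\footnote{%
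	One may equally well start from continuous $\varphi,\psi$, as in \cite{CKP}, and extend $\eta$ to $\mathscr{D}$ by $L^2(\P)$-continuity.}
\begin{equation}\label{cov}
	\Cov[\eta(\varphi)\,,\eta(\psi)]
	=\int_0^\infty\langle\varphi(t)\,,\psi(t)*f\rangle_{L^2(\R^d)}\,\d t
	=\int_0^\infty\langle\varphi(t)*\tilde h\,,\psi(t)*\tilde h\rangle_{L^2(\R^d)}\,\d t.
\end{equation}
Let $\bm{p}_t(x):=(2\pi t)^{-d/2}\exp(-\|x\|^2/(2t))$. A \emph{random-field solution} to \eqref{SHE} is a predictable\footnote{%
	We use the filtration $\{\mathcal{F}_t\}_{t\ge0}$ generated by $\eta$, augmented by the null sets. Sections \ref{sec:SC} and \ref{sec:WP} apply verbatim to any larger filtration for which the noise after time $t$ is independent of $\mathcal{F}_t$, so such an enlargement creates no new solutions.}
random field $u$ such that, for every $t\ge0$ and $x\in\R^d$,
\begin{equation}\label{mild}
	u(t\,,x)=1+\int_{(0,t)\times\R^d}\bm{p}_{t-s}(x-z)\,\sigma(u(s\,,z))\,\eta(\d s\,\d z)
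	\qquad\text{a.s.}
\end{equation}
Solutions are sought in the class $\mathbb{W}$ of predictable random fields that satisfy
\begin{equation}\label{moment}
	\sup_{t\in[0,T]}\sup_{x\in\R^d}\E\left(|u(t\,,x)|^k\right)<\infty
	\qquad\text{for all $T>0$ and $k\ge2$}.
\end{equation}

Write $(\theta_yu)(t\,,x):=u(t\,,x+y)$, and let $\Phi,\Phi_1,\Phi_2$ denote real functions on $\R^{\R_+\times\R^d}$ that are measurable for the product $\sigma$-algebra. The field $u$ is \emph{spatially stationary} if the law of $\theta_yu$ does not depend on $y\in\R^d$. A stationary $u$ is \emph{ergodic} if $\Phi(u)$ is a.s.\ constant whenever $\Phi$ is bounded and $\Phi(\theta_yu)=\Phi(u)$ a.s.\ for each $y$. It is \emph{mixing} if
\begin{equation}\label{mixing}
	\lim_{\|y\|\to\infty}\Cov[\Phi_1(u)\,,\Phi_2(\theta_yu)]=0
	\qquad\text{whenever $\Phi_1(u),\Phi_2(u)\in L^2(\P)$}.
\end{equation}
Each of these properties passes to $x\mapsto u(t\,,x)$ for every fixed $t$. The following is the main result of \cite{CKP}.

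\begin{theorem}[Chen, Khoshnevisan, and Pu]\label{th:CKP}
	Let $p>1$, $q:=p/(p-1)$, and $h\in L^p_{\text{\it loc}}(\R^d)$. Assume that
	\begin{equation}\label{cond:CKP}
		\int_0^1\left(\|h\|_{L^p(\B_r)}\|h\|_{L^q(\B_r^c)}+\|h\|^2_{L^2(\B_r^c)}\right)\omega_d(r)\,\d r<\infty,
	\end{equation}
	where $\B_r$ is the centered ball of radius $r$, $\omega_1(r):=1$, $\omega_2(r):=r\log(\e\vee r^{-1})$, and $\omega_d(r):=r$ for $d\ge3$. Then \eqref{SHE} has a random-field solution in $\mathbb{W}$, unique up to modification, and this solution is spatially stationary and ergodic.
\end{theorem}

At no extra cost, we prove a little more.

\begin{theorem}\label{th:main}
	Assume that
	\begin{equation}\label{cond}
		h\in L^p_{\text{\it loc}}(\R^d)\ \text{for some $p>1$},
		\quad\text{and}\quad
		\int_{\R^d}\left(1\wedge\|x\|^2\right)|h(x)|^2\,\d x<\infty.
	\end{equation}
	Then \eqref{SHE} has a random-field solution in $\mathbb{W}$, unique up to modification. This solution is continuous in $L^k(\P)$ for every $k\ge2$, and is spatially stationary, mixing, and ergodic.
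\end{theorem}

Theorem \ref{th:main} contains Theorem \ref{th:CKP}, because $\omega_d(r)\ge r$ on $(0\,,1)$ and, by Tonelli's theorem,
\[
	\int_0^1\|h\|^2_{L^2(\B_r^c)}\,r\,\d r=\frac12\int_{\R^d}\left(1\wedge\|x\|^2\right)|h(x)|^2\,\d x.
\]

\begin{remark}
	The first summand in \eqref{cond:CKP} has played no role, and \eqref{cond} is strictly weaker than \eqref{cond:CKP}. For example, let $h(x)=\|x\|^{-d/2}$ on $\B_1$, and on $\B_1^c$ let $h$ be in $L^2$ but in no $L^q$ with $q>2$. Then \eqref{cond} holds. However, $h\in L^p_{\text{\it loc}}(\R^d)$ forces $p<2$, hence $q>2$, and so \eqref{cond:CKP} fails.
\end{remark}

We know of two earlier proofs of Theorem \ref{th:CKP}. The original one \cite{CKP} truncates $h$, the heat kernel, and the Picard iteration in order to reach a random field with a finite range of dependence, and then balances the three errors. The second, and the shorter, is due to Chen, Khoshnevisan, Nualart, and Pu \cite{CKNP}. It estimates the Malliavin derivative of $u$ and applies a Poincar\'e inequality that comes from the Clark--Ocone formula. That paper also gives criteria for mixing, and its method remains in use for related equations; see for example \cite{BS,WY}. Both proofs reach well-posedness through a study of functions of positive type, and both deduce ergodicity from a bound on the variance of spatial averages. Those bounds are separate theorems, which we neither use nor reprove.

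The proof below makes no estimate of how $u$ depends on the noise at distant points. It is enough to know that $u$ is a function of $\eta$ which commutes with translations, since any such function inherits the mixing of $\eta$. This principle is classical in ergodic theory. Mixing of Gaussian processes goes back to It\^o \cite{Ito} and Maruyama \cite{Maruyama}; see also \cite[Chapter 14]{CFS}. Mixing shifts of white noise are a standard part of the setting in work on the KPZ equation, as in Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite[\S2.1]{JRS}. The commutation with translations appears already in the proof of \cite[Lemma 7.1]{CKP}, where it is used only for stationarity. Our fixed-point argument is the usual one of Dalang \cite{Dalang}, in the weighted norms of Foondun and Khoshnevisan \cite{FK}, with absolute values inserted as in \cite[\S\S5--6]{CKP}. The contribution of this note is to observe that these ingredients suffice, and to replace the analysis of functions of positive type by the inequalities of Hardy and Sobolev.

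The paper is arranged as follows. In \S\ref{sec:cond} we turn \eqref{cond} into an integrability property of the heat kernel. That property gives a bound on stochastic convolutions in \S\ref{sec:SC} and well-posedness in \S\ref{sec:WP}. Stationarity is proved in \S\ref{sec:stat} and ergodicity in \S\ref{sec:erg}. Beyond basic analysis, we use only Walsh's stochastic integral and the inequalities of Hardy, Sobolev, and Burkholder--Davis--Gundy, each of which is stated where it is needed. No result of \cite{CKP} or \cite{CKNP} is used.

We end the Introduction with some conventions. Condition \eqref{cond} is in force from now on. We write $\|X\|_k$ for the $L^k(\P)$-norm of a random variable $X$, and $A\lesssim B$ when $A$ is at most a constant multiple of $B$. Convolutions act on the space variable only, and $\iint$ denotes integration over $\R^d\times\R^d$.

\section{On Condition (\ref{cond})}\label{sec:cond}

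We may decrease $p$, and so we assume that $1<p\le2$. By \eqref{cond},
\begin{equation}\label{L1+L2}
	h=h\bm{1}_{\B_1}+h\bm{1}_{\B_1^c}\in L^1(\R^d)+L^2(\R^d).
\end{equation}
Young's convolution inequality therefore shows that $F:=|h|*|\tilde h|$ is locally integrable, that the integrals in \eqref{cov} converge, and that
\[
	\kappa(t):=\iint\bm{p}_t(y)\bm{p}_t(z)F(y-z)\,\d y\,\d z
	=\big\|\bm{p}_t*|h|\big\|_{L^2(\R^d)}^2<\infty
	\qquad\text{for every $t>0$}.
\]
The following is Dalang's condition \cite{Dalang} for the correlation function $F$.

\begin{lemma}\label{lem:kappa}
	$\int_0^\infty\e^{-t}\kappa(t)\,\d t<\infty$.
\end{lemma}

\begin{proof}
	By the theorems of Plancherel and Tonelli,
	\[
		\int_0^\infty\e^{-t}\kappa(t)\,\d t
		=\frac{1}{(2\pi)^d}\int_{\R^d}\frac{\big|\widehat{|h|}(z)\big|^2}{1+\|z\|^2}\,\d z.
	\]
	This is the squared norm of $|h|$ in $H_{-1}(\R^d)$, the dual of the Sobolev space $H_1(\R^d)$. It thus suffices to prove that, uniformly over Schwartz functions $\phi$,
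	\[
		\int_{\R^d}|h\phi|\,\d x\lesssim\|\phi\|_{H_1}
		:=\left(\|\phi\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2\right)^{1/2}.
	\]
	The integral over $\B_1^c$ is at most $\|h\|_{L^2(\B_1^c)}\|\phi\|_{L^2}$. For the integral over $\B_1$ we use two classical inequalities \cite[Chapter 1]{BCD}.

	If $d\le2$, then Sobolev's inequality states that $\|\phi\|_{L^q}\lesssim\|\phi\|_{H_1}$ for each $q\in[2\,,\infty)$. With $q=p/(p-1)$, it gives
	\[
		\int_{\B_1}|h\phi|\,\d x\le\|h\|_{L^p(\B_1)}\|\phi\|_{L^q}\lesssim\|\phi\|_{H_1}.
	\]
	If $d\ge3$, then Hardy's inequality states that $\int_{\R^d}\|x\|^{-2}|\phi(x)|^2\,\d x\le4(d-2)^{-2}\|\nabla\phi\|_{L^2}^2$. It gives
	\[
		\int_{\B_1}|h\phi|\,\d x
		\le\left(\int_{\B_1}\|x\|^2|h(x)|^2\,\d x\right)^{1/2}
		\left(\int_{\R^d}\frac{|\phi(x)|^2}{\|x\|^2}\,\d x\right)^{1/2}
		\lesssim\|\phi\|_{H_1}.\qedhere
	\]
\end{proof}

\section{Stochastic convolutions}\label{sec:SC}

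The function $F$ is even, locally integrable, and nonnegative definite, and $|f|\le F$. Hence $\eta$ is a worthy martingale measure with dominating measure $F(y-z)\,\d y\,\d z\,\d s$. Call a predictable random field $\Psi$ \emph{integrable} if
\[
	\|\Psi\|_+^2:=\E\int_0^\infty\d s\iint|\Psi(s\,,y)\Psi(s\,,z)|\,F(y-z)\,\d y\,\d z<\infty.
\]
We need the following two facts from Walsh \cite[Chapter 2]{Walsh}.
\begin{compactenum}
	\item[(W1)] An \emph{elementary} field is one of the form $X\bm{1}_{(a,b]\times A}$, where $X$ is bounded and $\mathcal{F}_a$-measurable and $A\subset\R^d$ is a bounded Borel set. Its integral is $X\eta(\bm{1}_{(a,b]\times A})$. Elementary fields span a $\|\cdot\|_+$-dense subspace of the integrable fields, and $\Psi\mapsto\int\Psi\,\d\eta$ is linear with $\|\int\Psi\,\d\eta\|_2\le\|\Psi\|_+$.
	\item[(W2)] If $\Psi$ is integrable, then $t\mapsto\int_{(0,t)\times\R^d}\Psi\,\d\eta$ is a continuous martingale with quadratic variation $\int_0^t\d s\iint\Psi(s\,,y)\Psi(s\,,z)f(y-z)\,\d y\,\d z$.
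\end{compactenum}
The Burkholder--Davis--Gundy inequality \cite[Chapter IV]{RY} provides, for each $k\ge2$, a constant $c_k$ such that $\|M_t\|_k^2\le c_k\|\langle M\rangle_t\|_{k/2}$ for all continuous martingales $M$ with $M_0=0$. Combine it with (W2) and the inequalities of Minkowski and Cauchy--Schwarz to obtain
\begin{equation}\label{BDG}
	\left\|\int\Psi\,\d\eta\right\|_k^2
	\le c_k\int_0^\infty\d s\iint\|\Psi(s\,,y)\|_k\|\Psi(s\,,z)\|_k\,F(y-z)\,\d y\,\d z.
\end{equation}
A predictable $\Psi$ is integrable as soon as the right-hand side is finite.

For $Z\in\mathbb{W}$, $k\ge2$, $T>0$, and $\beta\ge1$, define
\[
	(\bm{p}\circledast Z)(t\,,x):=\int_{(0,t)\times\R^d}\bm{p}_{t-s}(x-z)Z(s\,,z)\,\eta(\d s\,\d z),
	\qquad
	\mathcal{N}(Z):=\sup_{t\in[0,T]}\sup_{x\in\R^d}\e^{-\beta t}\|Z(t\,,x)\|_k.
\]

\begin{lemma}\label{lem:SC}
	If $Z\in\mathbb{W}$, then $\bm{p}\circledast Z$ is well defined, is continuous in $L^k(\P)$ for every $k\ge2$, and has a modification in $\mathbb{W}$. Moreover,
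	\begin{equation}\label{Young}
		\mathcal{N}(\bm{p}\circledast Z)\le
		\left(c_k\int_0^\infty\e^{-2\beta s}\kappa(s)\,\d s\right)^{1/2}\mathcal{N}(Z).
	\end{equation}
\end{lemma}

\begin{proof}
	Let $t\le T$. For the integrand of $(\bm{p}\circledast Z)(t\,,x)$, the right-hand side of \eqref{BDG} is at most $c_k\mathcal{N}(Z)^2\int_0^t\e^{2\beta s}\kappa(t-s)\,\d s$, which is finite by Lemma \ref{lem:kappa}. So the integral exists, and multiplication by $\e^{-2\beta t}$ yields \eqref{Young}.

	For continuity, restrict $(t\,,x)$ to $[0\,,T]\times\B_R$, fix $\delta\in(0\,,T)$, and split the integral according to whether or not $s<t-\delta$. By \eqref{BDG}, the part with $s\ge t-\delta$ has squared $L^k(\P)$-norm $\lesssim\int_0^\delta\kappa(s)\,\d s$, uniformly in $(t\,,x)$, and this bound vanishes as $\delta\downarrow0$. It remains to show that the other part is continuous. Since $\|x-z\|^2\ge\frac12\|z\|^2-R^2$, its kernel satisfies
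	\[
		G_{t,x}(s\,,z):=\bm{p}_{t-s}(x-z)\bm{1}_{\{0<s<t-\delta\}}
		\le C\,\bm{p}_{2T}(z)\bm{1}_{(0,T)}(s),
	\]
	where $C=C(d\,,\delta\,,R\,,T)$. Also, $G_{t',x'}(s\,,z)\to G_{t,x}(s\,,z)$ as $(t',x')\to(t\,,x)$, unless $s=t-\delta$. Because $\kappa(2T)<\infty$, continuity follows from \eqref{BDG}, applied to $(G_{t',x'}-G_{t,x})Z$, and dominated convergence.

	Finally, an adapted $L^2(\P)$-continuous field has a predictable modification: it is, at each point, the a.s.\ limit of its step approximations on sufficiently fine grids, sampled at left endpoints in time. By \eqref{Young}, this modification lies in $\mathbb{W}$.
\end{proof}

\section{Well posedness}\label{sec:WP}

\begin{proposition}\label{pr:WP}
	Equation \eqref{SHE} has a random-field solution $u\in\mathbb{W}$, unique up to modification, and $u$ is continuous in $L^k(\P)$ for every $k\ge2$.
\end{proposition}

\begin{proof}
	By Lemma \ref{lem:SC}, $\mathcal{A}Z:=1+\bm{p}\circledast\sigma(Z)$ maps $\mathbb{W}$ to itself, and \eqref{mild} says that $u=\mathcal{A}u$. By Lemma \ref{lem:kappa} and dominated convergence, the integral in \eqref{Young} tends to zero as $\beta\to\infty$. Given $k$ and $T$, we can therefore select $\beta$ so that
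	\begin{equation}\label{contraction}
		\mathcal{N}(\mathcal{A}Z-\mathcal{A}Z')\le\tfrac12\mathcal{N}(Z-Z')
		\qquad\text{for all $Z,Z'\in\mathbb{W}$}.
	\end{equation}
	Since $T$ is arbitrary, this proves uniqueness.

	The iterates $u_0:=1$ and $u_{n+1}:=\mathcal{A}u_n$ do not depend on $(k\,,T\,,\beta)$, and $\sum_n\mathcal{N}(u_{n+1}-u_n)<\infty$ by \eqref{contraction}. Hence $u_n(t\,,x)$ converges a.s.\ for each $(t\,,x)$. Let $u$ be the limit where it exists, and $0$ elsewhere. Then $u$ is predictable, and $\mathcal{N}(u-u_n)\to0$ for every $k$ and $T$, with $\beta$ as above. Thus $u\in\mathbb{W}$, and $u=\mathcal{A}u$ by \eqref{contraction}. Continuity follows from Lemma \ref{lem:SC}.
\end{proof}

\section{Proof of stationarity}\label{sec:stat}

Regard $\eta$ as a random element of $\R^{\mathscr{D}}$, with the product $\sigma$-algebra, and let $\mu$ be its law. For $y\in\R^d$, define the shifted noise by
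\[
	(\theta_y\eta)(\varphi):=\eta(\theta_{-y}\varphi)\qquad\text{for all $\varphi\in\mathscr{D}$}.
\]
The covariance \eqref{cov} is translation invariant, so $\theta_y\eta$ has law $\mu$ as well.

On the completion of $(\R^{\mathscr{D}},\mu)$, the coordinate process $w$ is itself a noise with covariance \eqref{cov}. Let $U(t\,,x\,;w)$ denote the solution that Proposition \ref{pr:WP} provides for this noise.

\begin{lemma}\label{lem:shift}
	For all $t\ge0$ and $x,y\in\R^d$, we have $u(t\,,x+y)=U(t\,,x\,;\theta_y\eta)$ a.s.
\end{lemma}

\begin{proof}
	Fix $y$. For a predictable field $\Psi$ on $\R^{\mathscr{D}}$, set $\Psi^y(s\,,z):=\Psi(s\,,z-y\,;\theta_y\eta)$. Since $\theta_y\eta$ has law $\mu$ and the shift does not act on time, $\Psi^y$ is predictable and $\|\Psi^y\|_+=\|\Psi\|_+$. We claim that, if $\Psi$ is integrable, then
	\begin{equation}\label{shift}
		\left(\int\Psi\,\d w\right)\bigg|_{w=\theta_y\eta}=\int\Psi^y\,\d\eta\qquad\text{a.s.}
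	\end{equation}
	Indeed, when $\Psi=X\bm{1}_{(a,b]\times A}$ is elementary, both sides equal $X(\theta_y\eta)\,\eta(\bm{1}_{(a,b]\times(A+y)})$. Both sides are linear in $\Psi$, with $L^2(\P)$-norm at most $\|\Psi\|_+$. So the claim follows from (W1).

	Now write \eqref{mild} for $U$ at the point $(t\,,x-y)$, substitute $w=\theta_y\eta$, and apply \eqref{shift}. The result is
	\[
		U^y(t\,,x)=1+\int_{(0,t)\times\R^d}\bm{p}_{t-s}(x-z)\,\sigma(U^y(s\,,z))\,\eta(\d s\,\d z)
		\qquad\text{a.s.}
	\]
	Because $U^y\in\mathbb{W}$, uniqueness shows that $U^y$ is a modification of $u$. Evaluate both at $(t\,,x+y)$ to finish.
\end{proof}

A measurable function $\Phi$ on $\R^{\R_+\times\R^d}$ depends on only countably many coordinates. Therefore Lemma \ref{lem:shift} yields
\begin{equation}\label{factor}
	\Phi(\theta_yu)=(\Phi\circ U)(\theta_y\eta)\qquad\text{a.s., for every $y\in\R^d$}.
\end{equation}
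The law of the right-hand side does not depend on $y$. Thus $u$ is spatially stationary.

\section{Proof of ergodicity}\label{sec:erg}

In view of \eqref{factor}, it remains to show that the noise is mixing. We include the classical argument.

\begin{lemma}\label{lem:mix}
	For all complex-valued $X,Y\in L^2(\mu)$,
	\[
		\lim_{\|y\|\to\infty}\E[X(\eta)Y(\theta_y\eta)]=\E[X(\eta)]\,\E[Y(\eta)].
	\]
\end{lemma}

\begin{proof}
	The functions $w\mapsto\e^{iw(\varphi)}$, $\varphi\in\mathscr{D}$, span a dense subspace of $L^2(\mu)$. Indeed, suppose $X$ is orthogonal to all of them. Since $\sum_ja_jw(\varphi_j)=w(\sum_ja_j\varphi_j)$ $\mu$-a.s., every finite-dimensional marginal of the complex measure $X\,\d\mu$ has zero Fourier transform, whence $X=0$.

	Both $\E[X(\eta)Y(\theta_y\eta)]$ and its proposed limit are bilinear in $(X\,,Y)$, and bounded in modulus by $\|X\|_{L^2(\mu)}\|Y\|_{L^2(\mu)}$ for every $y$. So it is enough to treat $X(w)=\e^{iw(\varphi)}$ and $Y(w)=\e^{iw(\psi)}$. For these, the formula for a Gaussian characteristic function and \eqref{cov} give
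	\[
		\E[X(\eta)Y(\theta_y\eta)]=\E[X(\eta)]\,\E[Y(\eta)]\,\e^{-c(y)},
		\quad\text{where}\quad
		c(y):=\big\langle\varphi*\tilde h\,,\theta_{-y}(\psi*\tilde h)\big\rangle_{L^2(\R_+\times\R^d)}.
	\]
	By \eqref{L1+L2}, $\varphi*\tilde h$ and $\psi*\tilde h$ belong to $L^2(\R_+\times\R^d)$. For any $a$ and $b$ in that space, $\langle a\,,\theta_{-y}b\rangle\to0$ as $\|y\|\to\infty$: this is clear when they have compact support, and follows in general by approximation. Hence $c(y)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
	Existence, uniqueness, and continuity are Proposition \ref{pr:WP}, and stationarity was proved in \S\ref{sec:stat}. By \eqref{factor}, the mixing property \eqref{mixing} is Lemma \ref{lem:mix} with $X=\Phi_1\circ U$ and $Y=\Phi_2\circ U$. Finally, if $\Phi$ is bounded and $\Phi(\theta_yu)=\Phi(u)$ a.s.\ for each $y$, then
	\[
		\Var\Phi(u)=\Cov[\Phi(u)\,,\Phi(\theta_yu)]\to0\qquad\text{as $\|y\|\to\infty$}.
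	\]
	Thus $\Phi(u)$ is a.s.\ constant, and $u$ is ergodic.
\end{proof}

\begin{remark}
	In \cite{CKP}, ergodicity is verified by showing that certain spatial averages have vanishing variance. That statement also follows from \eqref{mixing}. Let $\Phi(u):=\prod_{j=1}^kg_j(u(t\,,\zeta^j))$, where $g_1,\ldots,g_k$ are Lipschitz and $\zeta^1,\ldots,\zeta^k\in\R^d$. By \eqref{moment} and \eqref{mixing}, $\rho(y):=\Cov[\Phi(u)\,,\Phi(\theta_yu)]$ is bounded and vanishes at infinity. Stationarity and bounded convergence then give, as $N\to\infty$,
	\[
		\Var\left(\frac{1}{N^d}\int_{[0,N]^d}\prod_{j=1}^kg_j(u(t\,,x+\zeta^j))\,\d x\right)
		=\int_{[0,1]^d}\int_{[0,1]^d}\rho(N(x-x'))\,\d x\,\d x'\to0.
	\]
	For a rate of convergence, see the Poincar\'e-type inequalities of \cite{CKP,CKNP}.
\end{remark}

\end{document}
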